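\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary proof of semiprojectivity for algebraic contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof that the universal $C^*$-algebra of the relation $p(x)=0$, $\|x\|\le C$ is semiprojective for every nonconstant polynomial $p$. Earlier proofs depend on the Olsen--Pedersen lifting theorem for nilpotents, and through it on Kasparov's Technical Theorem. We replace these by one explicit operator and a short induction. Residual finite-dimensionality and an application to polynomially compact operators are included.
\end{abstract}

\maketitle

\section*{Introduction}

An element of a quotient $C^*$-algebra $A/I$ always has a preimage of the same norm, and an algebraic element often has a preimage satisfying the same polynomial equation. The lifting problem considered here asks for one preimage with both properties.

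The natural setting is Blackadar's notion of semiprojectivity (\cite{Blackadar}, \cite{Loring}). A $C^*$-algebra $\mathcal D$ is \emph{semiprojective} if, whenever $I_1\subseteq I_2\subseteq\ldots$ are ideals of a $C^*$-algebra $A$ and $I=\overline{\bigcup I_n}$, each $*$-homomorphism $\mathcal D\to A/I$ lifts to a $*$-homomorphism $\mathcal D\to A/I_n$ for some $n$. It is \emph{projective} if $*$-homomorphisms from $\mathcal D$ to an arbitrary quotient $A/I$ lift to $A$. We are interested in the universal $C^*$-algebra of
\begin{equation}\label{rel}
p(x)=0,\qquad \|x\|\le C,
\end{equation}
where $p$ is a nonconstant polynomial and $C\ge0$. This algebra is taken to be unital. When $p(0)=0$ there is also a non-unital version, and our results cover both.

Olsen and Pedersen \cite{OP} showed that nilpotents lift, and Hadwin \cite{Hadwin} used their theorem to lift algebraic elements. Shulman added the norm condition by means of $M$-ideals, first for $p(t)=t^n$ in \cite{nilpotents}. In \cite{Shulman} she proved that \eqref{rel} defines a semiprojective algebra when all roots of $p$ are multiple, and when all are simple and real. Loring and Shulman \cite{LS2} then treated every $p$.

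The proof in \cite{LS2} is the simplest earlier one known to us. It splits off the roots of maximal modulus using a triangular form, lifts the remaining part by the theorems of Olsen--Pedersen and Hadwin, and corrects the norm by the generalized spectral radius formula of \cite{LS1}. Its deepest ingredient is the lifting of nilpotents. That result is obtained by passing to a corona algebra, applying Kasparov's Technical Theorem, and constructing and lifting a chain of positive elements, each a unit for the next.

In this paper we prove semiprojectivity for every $p$ (Theorem \ref{semiproj}) using only functional calculus and textbook facts. The statement is not new; the contribution is the proof. Lemma \ref{sep} separates two orthogonal elements of a quotient by an explicit formula, with no quasicentral approximate units. Lemma \ref{nil} then lifts a nilpotent by induction on its order, without enlarging its closed range. This control of the range lets us work directly with spectral idempotents, so we need not convert them to projections and lift inside corners. A single similarity then corrects the norm, including at roots of modulus $C$.

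Several ideas are borrowed. Lemma \ref{sep} is a form of the SAW* property of corona algebras \cite{SAW}, and the use of that property to lift nilpotents is due to \cite{OP}. The estimate in its proof is modelled on \cite[Lemma 1.4.4]{Pedersen}, and the operator it produces solves an equation $TGT=XX^*$ of the kind studied in \cite{PT}. The reduction to nilpotents through spectral idempotents comes from \cite{Hadwin}. The series \eqref{S} adapts the one in \cite{LS1}, which goes back to \cite{Rota} and \cite{MW}, and Lemma \ref{circle} is a standard fact whose counterpart is used in \cite{LS2}. No result of these papers is assumed below.

\section{Preliminary results and constructions}

Ideals are closed and two-sided. We write $\dot a$ for the image of $a$ in $A/I$, and $a\equiv b$ if $a-b\in I$. The positive and negative parts of a self-adjoint element $h$ are $h_+$ and $h_-$, so that $h=h_+-h_-$. The closure of the range of an operator $X$ is denoted by $[X]$. In the first two lemmas $A\subseteq B(H)$ is a $C^*$-algebra containing the identity operator.

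\begin{lemma}\label{sep}
Let $I$ be a separable ideal of $A$, and let $L,X\in A$ satisfy $LX\in I$. Then there is $T\in B(H)$, $0\le T\le1$, such that
$$TI+IT\subseteq I,\qquad LT\in I,\qquad (1-T)X\in I,\qquad [T]\subseteq[X].$$
\end{lemma}

\begin{proof}
Take a strictly positive $s\in I$, so that $Is$ is dense in $I$, and for $\varepsilon>0$ put
$$c=\bigl(X^*(XX^*+L^*L+s^2)X\bigr)^{1/2},\qquad T_\varepsilon=X(c+\varepsilon)^{-1}X^*.$$
Since $(X^*X)^2\le c^2$, we have $X^*X\le c$, and hence $0\le T_\varepsilon\le1$. As $\varepsilon\downarrow0$, the operators $T_\varepsilon$ increase strongly to an operator $T$ with $0\le T\le 1$ and $[T]\subseteq[X]$.

Let $Y$ be any of $X^*$, $L$, $s$. Then $(YX)^*YX\le c^2$. For $0<\delta<\varepsilon$ put $g=(c+\delta)^{-1}-(c+\varepsilon)^{-1}\ge0$. As $T_\delta-T_\varepsilon=XgX^*$ lies between $0$ and $1$,
$$\|Y(T_\delta-T_\varepsilon)\|^2\le\|YXgX^*Y^*\|=\|g^{1/2}(YX)^*YXg^{1/2}\|\le\|c^2g\|\le\varepsilon.$$
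Thus $YT_\varepsilon\to YT$ in norm.

The elements $LT_\varepsilon$ and $sT_\varepsilon$ lie in $I$, so $LT$ and $sT$ do too. By density $IT\subseteq I$, and taking adjoints gives $TI\subseteq I$. Finally $c\equiv X^*X$, so
$$X^*T_\varepsilon\equiv X^*X(X^*X+\varepsilon)^{-1}X^*.$$
The right side tends to $X^*$ in norm, whence $X^*(1-T)\in I$.
\end{proof}

\begin{lemma}\label{nil}
Let $I$ be any ideal of $A$, and let $X\in A$ satisfy $X^n\in I$. Then there is $N\in X+I$ with $N^n=0$ and $[N]\subseteq[X]$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $A$ and $I$ at once. For $n=1$ take $N=0$. Let $n\ge2$. Replacing $A$ by $C^*(1,X)$ and $I$ by $I\cap C^*(1,X)$, we may assume that $I$ is separable. Take $T$ from Lemma \ref{sep} with $L=X^{n-1}$. Then $I$ is an ideal of $C^*(A,T)$, and we compute in this algebra. Put
$$D=(2T-1)_+,\qquad F=(2T-1)_-,\qquad Z=DX(1-F).$$
We have $FD=0$ and $[D]\subseteq[T]\subseteq[X]$. The relations $TX\equiv X$ and $X^{n-1}T\equiv0$ give $f(T)X\equiv f(1)X$ and $X^{n-1}f(T)\equiv f(0)X^{n-1}$ for every continuous $f$. In particular
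$$DX\equiv X,\qquad (1-F)X\equiv X,\qquad X^{n-1}(1-F)\equiv0.$$
Therefore $Z^{n-1}\equiv X^{n-1}(1-F)\equiv0$. By induction there is $M\in Z+I$ with $M^{n-1}=0$ and $[M]\subseteq[Z]\subseteq[D]$. Set
$$N=M+DXF.$$
Then $N\equiv DX\equiv X$ and $[N]\subseteq[D]\subseteq[X]$. Since $F$ vanishes on $[D]$, we get $FN=0$. Hence $N^2=MN$, and $N^n=M^{n-1}N=0$.
\end{proof}

Call a polynomial \emph{reduced} if its roots lie in the closed unit disc and those on the unit circle are simple. The \emph{reduction} of $p$ is the divisor of $p$ obtained by discarding the roots outside the closed disc and lowering to $1$ the multiplicities of the roots on the circle.

\begin{lemma}\label{circle}
Let $b$ be a contraction in a unital $C^*$-algebra with $p(b)=0$. Then the reduction of $p$ also annihilates $b$, and the spectral idempotents of $b$ at points of the unit circle are self-adjoint.
\end{lemma}

\begin{proof}
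Let $b$ act on a Hilbert space. A factor $b-\lambda$ with $|\lambda|>1$ is invertible and can be cancelled. If $|\lambda|=1$ and $b\xi=\lambda\xi$, then
$$\|(b-\lambda)^*\xi\|^2=\|b^*\xi\|^2-\|\xi\|^2\le0,$$
so the kernel and the range of $b-\lambda$ are orthogonal. Hence $\ker(b-\lambda)^k=\ker(b-\lambda)$ for all $k\ge1$, and the multiplicity of $\lambda$ can be lowered to $1$. The spectral idempotent at $\lambda$ has range $\ker(b-\lambda)$, and its kernel lies in the range of $b-\lambda$. So it is an orthogonal projection.
\end{proof}

\section{Main results}

\begin{lemma}\label{main}
Let $p(t)=(t-\lambda_1)^{k_1}\cdots(t-\lambda_m)^{k_m}$ be reduced, and let $U_1,\ldots,U_m$ be disjoint open sets with $\lambda_j\in U_j$. Let $I$ be an ideal of a unital $C^*$-algebra $A$, and suppose that $Y\in A$ satisfies
$$p(\dot Y)=0,\qquad\|\dot Y\|\le1,\qquad\sigma(Y)\subseteq U_1\cup\ldots\cup U_m.$$
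Then $Y+I$ contains a contraction annihilated by $p$.
\end{lemma}

\begin{proof}
Represent $A$ faithfully and unitally on a Hilbert space. Let $E_j$ be the Riesz idempotent of $Y$ for the part of $\sigma(Y)$ in $U_j$. Then $\sum E_j=1$, $E_iE_j=0$ for $i\ne j$, and $\dot E_j$ is the spectral idempotent of $\dot Y$ at $\lambda_j$ (possibly zero). So the $k_j$-th power of $(Y-\lambda_j)E_j$ lies in $I$, and Lemma \ref{nil} gives $N_j\equiv(Y-\lambda_j)E_j$ with $N_j^{k_j}=0$ and $E_jN_j=N_j$. Put
$$X=\sum_{j=1}^m(\lambda_j+N_j)E_j.$$
Then $X\equiv Y$. The $j$-th summand lies in $E_jAE_j$, so $X$ commutes with each $E_j$ and $(X-\lambda_j)^{k_j}E_j=N_j^{k_j}E_j=0$. Hence $p(X)=0$.

It remains to correct the norm. Let $J=\{j:|\lambda_j|=1\}$ and $P=1-\sum_{j\in J}E_j$. For $j\in J$ we have $k_j=1$, so $E_jX=\lambda_jE_j$. The other roots have modulus less than $1$, so $\|X^kP\|\to0$ geometrically. Define
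\begin{equation}\label{S}
S=\sum_{j\in J}E_j^*E_j+\sum_{k=0}^\infty(X^kP)^*(1-X^*X)_+X^kP.
\end{equation}
With $1-X^*X$ in place of its positive part the series telescopes, and the right side becomes
$$G=\sum_{j\in J}E_j^*E_j+P^*P.$$
As $\|\dot X\|\le1$, the positive element $(1-X^*X)_-$ lies in $I$. Therefore $S\ge G$ and $S\equiv G$. The identity $P+\sum_{j\in J}E_j=1$ shows that $G$ is bounded below, and Lemma \ref{circle} shows that $G\equiv1$. Thus $S$ is a positive invertible lift of $1$. Shifting the index in \eqref{S} gives
$$X^*SX=S-P^*(1-X^*X)_+P\le S.$$
So $S^{1/2}XS^{-1/2}$ is a contraction. It lies in $Y+I$ and is annihilated by $p$.
\end{proof}

\begin{theorem}\label{semiproj}
For every nonconstant polynomial $p$ and every $C\ge0$, the universal $C^*$-algebra of the relation $p(x)=0$, $\|x\|\le C$ is semiprojective.
\end{theorem}

\begin{proof}
If $C=0$ the algebra is $0$ or $\mathbb C$, and both are semiprojective. Otherwise we rescale to $C=1$ and, by Lemma \ref{circle}, replace $p$ by its reduction. If no roots remain, the algebra is zero. So let $p$ have roots $\lambda_1,\ldots,\lambda_m$. Choose disjoint open discs $U_j\ni\lambda_j$, and $\delta>0$ such that $|p|\ge\delta$ outside their union.

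Let $A$ be unital, let $I=\overline{\bigcup I_n}$ for an increasing chain of ideals, and let $b\in A/I$ satisfy the relation. Take any lift of $b$ to $A$, and let $Y_n$ be its image in $A/I_n$. Then $\|p(Y_n)\|\to\|p(b)\|=0$. Once $\|p(Y_n)\|<\delta$, the spectral mapping theorem gives $\sigma(Y_n)\subseteq\bigcup U_j$. Lemma \ref{main}, applied to the ideal $I/I_n$ of $A/I_n$, provides a lift of $b$ to $A/I_n$ that satisfies the relation.

This proves the assertion for unital homomorphisms. For an arbitrary homomorphism $\phi$ from the unital universal algebra to $A/I$, first lift $\phi(1)$ to a projection $Q$ in some $A/I_n$, by functional calculus, and apply the above to $Q(A/I_n)Q$. For the non-unital universal algebra, adjoin a unit to $A$; a lift of $b\in A/I$ has scalar part zero and so lies in $A/I_n$.
\end{proof}

For $p(t)=t^n$ we can take $U_1=\mathbb C$ in Lemma \ref{main}, and the condition on the spectrum disappears. This recovers the main result of \cite{nilpotents}.

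\begin{cor}
The non-unital universal $C^*$-algebra of $x^n=0$, $\|x\|\le1$ is projective.
\end{cor}

The two remaining results were proved for special polynomials in \cite{Shulman} and for all polynomials in \cite{LS2}. The first needs no lifting at all.

\begin{theorem}
The universal $C^*$-algebra of \eqref{rel} is residually finite-dimensional.
\end{theorem}

\begin{proof}
Represent the algebra faithfully on a separable Hilbert space. As the generator $x$ is algebraic, every finite set of vectors lies in a finite-dimensional $x$-invariant subspace. Hence there are finite rank projections $P_n\uparrow1$ with $xP_n=P_nxP_n$. The restriction $x_n$ of $x$ to $[P_n]$ satisfies \eqref{rel}, and $P_nxP_n\to x$ $*$-strongly. So $\|f(x)\|\le\sup_n\|f(x_n)\|$ for every $*$-polynomial $f$, and the direct sum of the representations $x\mapsto x_n$ is isometric.
\end{proof}

The last result refines Olsen's theorem on polynomially compact operators \cite{Olsen}. Here $\|T\|_e$ is the essential norm.

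\begin{theorem}
Let $H$ be infinite-dimensional, and let $T\in B(H)$ be such that $p(T)$ is compact. Then some compact $K$ satisfies $p(T+K)=0$ and $\|T+K\|=\|T\|_e$.
\end{theorem}

\begin{proof}
If $T$ is compact, then $p(0)=0$ and $K=-T$ works. Otherwise rescale so that $\|T\|_e=1$. By Lemma \ref{circle}, applied in the Calkin algebra, we may assume that $p$ is reduced, with roots $\lambda_1,\ldots,\lambda_m$. Since $p(T)$ is compact, $\sigma(T)$ is countable. So there are arbitrarily small open discs $U_j$ centred at $\lambda_j$, $j\ge2$, whose boundaries miss $\sigma(T)$. Let $U_1$ be the complement of the union of their closures. Lemma \ref{main} gives a compact $K$ with $p(T+K)=0$ and $\|T+K\|\le1=\|T\|_e$. The reverse inequality holds for every compact $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blackadar} B. Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. 56 (1985), 249--275.

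\bibitem{Hadwin} D. Hadwin, \emph{Lifting algebraic elements in $C^*$-algebras}, J. Funct. Anal. 127 (1995), 431--437.

\bibitem{Loring} T. A. Loring, \emph{Lifting solutions to perturbing problems in $C^*$-algebras}, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem{LS1} T. Loring and T. Shulman, \emph{A generalized spectral radius formula and Olsen's question}, arXiv:1007.4655.

\bibitem{LS2} T. Loring and T. Shulman, \emph{Lifting algebraic contractions in $C^*$-algebras}, arXiv:1111.6124.

\bibitem{MW} G. J. Murphy and T. T. West, \emph{Spectral radius formulae}, Proc. Edinburgh Math. Soc. 22 (1979), 271--275.

\bibitem{Olsen} C. L. Olsen, \emph{A structure theorem for polynomially compact operators}, Amer. J. Math. 93 (1971), 686--698.

\bibitem{OP} C. L. Olsen and G. K. Pedersen, \emph{Corona $C^*$-algebras and their applications to lifting problems}, Math. Scand. 64 (1989), 63--86.

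\bibitem{Pedersen} G. K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{SAW} G. K. Pedersen, \emph{SAW*-algebras and corona $C^*$-algebras, contributions to non-commutative topology}, J. Operator Theory 15 (1986), 15--32.

\bibitem{PT} G. K. Pedersen and M. Takesaki, \emph{The operator equation $THT=K$}, Proc. Amer. Math. Soc. 36 (1972), 311--312.

\bibitem{Rota} G.-C. Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. 13 (1960), 469--472.

\bibitem{nilpotents} T. Shulman, \emph{Lifting of nilpotent contractions}, Bull. London Math. Soc. 40 (2008), 1002--1006.

\bibitem{Shulman} T. Shulman, \emph{Semiprojectivity of universal $C^*$-algebras generated by algebraic elements}, arXiv:0810.2497.

\end{thebibliography}

\end{document}
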